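\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\im}{im}
\newcommand{\KK}{\Bbbk}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Dabs}{\mathsf{D}^{\mathrm{abs}}}
\newcommand{\Cs}{\mathrm{Hoch}_{\oplus}}
\newcommand{\Cp}{\mathrm{Hoch}_{\Pi}}
\newcommand{\HHs}{\mathrm{HH}_{\oplus}}
\newcommand{\HHp}{\mathrm{HH}_{\Pi}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
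\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Keller's theorem for direct-sum Hochschild cohomology]{Keller's theorem and Morita invariance for direct-sum Hochschild cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study when a dg bimodule identifies the direct-sum Hochschild complexes of two dg algebras as $B_\infty$-algebras. A necessary and sufficient condition extends the theorem of Liao and Seol on Keller admissible triples. For $\ZZ$-graded dg algebras which are finitely generated and finite over their centres, we prove that full faithfulness on finitely generated modules suffices, and that the direct-sum Hochschild complex is a Morita invariant of the dg category of such modules. Counterexamples show that neither finiteness assumption can be omitted. As an application, we compare the Hochschild complexes of the Chevalley--Eilenberg algebra and the enveloping algebra of an affine Lie algebroid.
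\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Let $X$ be a dg bimodule over two dg algebras $A$ and $B$, defined over a field $\KK$ of characteristic zero. Keller \cite{Ke1} attached to $X$ a Hochschild complex, with projections $\pi_A$ and $\pi_B$ onto the Hochschild complexes of $A$ and $B$. He proved that $\pi_B$ is a quasi-isomorphism of $B_\infty$-algebras if $-\otimes^{\mathbf L}_AX$ is fully faithful on perfect modules. His theorem concerns the first of the two total complexes
\[
\Cp^\bullet(A)=\prod_{p+r=\bullet}\Hom^r(A^{\otimes p},A),\qquad
\Cs^\bullet(A)=\bigoplus_{p+r=\bullet}\Hom^r(A^{\otimes p},A).
\]
The second one occurs in the Duflo--Kontsevich theorem for dg manifolds \cite{LSX} and in the theory of matrix factorizations \cite{PP}. Its cohomology $\HHs^\bullet(A)$ is not invariant under quasi-isomorphisms.

Liao and Seol \cite[Theorem~A]{LS} proved that the projections
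\[
\Cs(A)\xleftarrow{\ \pi_A\ }\Cs(X)\xrightarrow{\ \pi_B\ }\Cs(B)
\]
induce isomorphisms of Gerstenhaber algebras when $(A,X,B)$ is a \emph{Keller admissible triple}. This means two things. First, the action maps
\[
\rho_A:A\to\Hom_{B^\op}(X,X),\qquad \rho_B:B^\op\to\Hom_A(X,X)
\]
are quasi-isomorphisms which are \emph{weakly cone-nilpotent}, a termination condition on a series built from a contracting homotopy. Second, two bar complexes are exact; equivalently, the graded module underlying $X$ has no higher self-extensions on either side.

In this paper, we determine what can replace these two conditions. We work in Positselski's absolute derived categories $\Dabs$ \cite{Po1}, and write $[K,L]_A$ for the graded space of morphisms in $\Dabs(A)$. Let $\EE_{B^\op}(X,X)$ be the sum-total complex of $\Hom(X\otimes B^{\otimes\bullet},X)$, and let $\rho_A^n$ be the action map from $A$ to its $n$-th canonical truncation. Our starting point is a criterion valid for all dg algebras.

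\begin{introthm}\label{A}
The projection $\pi_B$ is a morphism of $B_\infty$-algebras. It is a quasi-isomorphism if and only if
\[
\varinjlim_n\,[A,\Cone(\rho_A^n)]_{A\otimes A^\op}=0 .
\]
This holds for every Keller admissible triple. It also holds whenever $A\otimes A^\op$ is Noetherian and $A\to\EE_{B^\op}(X,X)$ has a coacyclic cone. The symmetric statements hold for $\pi_A$.
\end{introthm}

Theorem~\ref{A} is the formal part of the paper. Like weak cone-nilpotency, its condition is one on bimodules, whereas Keller's hypothesis only involves one-sided modules. Our main result is a one-sided theorem. We say that a dg algebra is \emph{of finite type} if it is finitely generated as an algebra and finite as a module over its graded centre. Nothing is assumed about the differential, the degrees of the generators, or the homological dimension. All finite-dimensional dg algebras and all finitely generated commutative dg algebras are of finite type. We denote by $\coh(A)$ the natural dg enhancement of the absolute derived category of finitely generated right dg $A$-modules.

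\begin{introthm}\label{B}
Let $A$ be a dg algebra of finite type.
\begin{itemize}
\item[(i)] Let $B$ be any dg algebra, and let $X$ be a dg $A$-$B$-bimodule which is flat as a graded $A$-module. If $-\otimes_AX:\Dabs(A^\op)\to\Dabs(B^\op)$ is fully faithful on finitely generated modules, then $\pi_B$ is a quasi-isomorphism of $B_\infty$-algebras.
\item[(ii)] In the homotopy category of $B_\infty$-algebras,
\[
\Cs(A)\cong\Cp(\coh(A)).
\]
In particular, if $B$ is also of finite type and $\coh(A)$ is Morita equivalent to $\coh(B)$, then $\Cs(A)\cong\Cs(B)$.
\end{itemize}
\end{introthm}

Part (i) is Keller's statement with perfect modules replaced by finitely generated ones; flatness serves to define the functor. Its hypothesis can be tested on a single module. One would like to have such a theorem for all dg algebras, but this is impossible.

\begin{introthm}\label{C}
There exist dg algebras $A$, $B$ and a dg $A$-$B$-bimodule $X$, projective as a graded module on each side, such that
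\begin{itemize}
\item[(i)] $\rho_A$ and $\rho_B$ are quasi-isomorphisms;
\item[(ii)] $-\otimes_AX$ and $X\otimes_B-$ induce equivalences of derived, of coderived, and of absolute derived categories;
\item[(iii)] the rings $\HHs^0(A)$ and $\HHs^0(B)$ are not isomorphic, and $\pi_B$ is not a quasi-isomorphism.
\end{itemize}
One can take $A$ to be commutative and Noetherian. One can also take $A$ to be finitely generated.
\end{introthm}

As an application, we treat in Section~\ref{sec:Lie} a Lie algebroid over an arbitrary affine scheme of finite type. We show that the sum Hochschild complex of its Chevalley--Eilenberg algebra is $B_\infty$-quasi-isomorphic to the Hochschild complex of its enveloping algebra. The case of Lie algebras is in \cite{LS} and, in terms of coalgebras, in \cite{Ke2}, where Keller asks for an extension to Lie algebroids.

The closest predecessor of Theorem~\ref{B}(ii) is due to Polishchuk and Positselski \cite{PP}. They identify $\HHs(A)$ with the ordinary Hochschild cohomology of a dg category of modules, provided that the diagonal bimodule can be built from external tensor products. They verify this hypothesis for certain Koszul-filtered algebras and matrix factorizations, and show that the comparison can fail for $\ZZ/2$-gradings. Coherent matrix factorizations are treated in \cite[Appendix~B]{EP}. Guan, Holstein, Lazarev and Rasmussen \cite{GHLR} obtain unconditional Morita invariance for a different theory, given by a completion of $\Cs(A)$; its comparison with $\HHs(A)$ again requires a hypothesis of this kind.

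The key step here, Theorem~\ref{thm:gen}, shows that for $\ZZ$-graded dg algebras of finite type the diagonal can always be built from external tensor products of finitely generated modules. Its proof has two parts. One is a Noetherian induction modelled on the work of Lunts \cite{Lu} and Elagin--Lunts--Schn\"urer \cite{ELS} on ungraded algebras. The other uses the Euler derivation to pass from graded modules to dg modules. It is the analogue of the fact that a quasi-homogeneous potential has no nonzero critical value; for graded matrix factorizations, compare \cite{BFK}. Our use of a dualizing bimodule follows \cite{Lu,EP,ELS}.

\subsection*{Notations and conventions}
Gradings are by $\ZZ$, algebras and modules are unital, and the Koszul sign rule is in force. Unadorned $\otimes$ and $\Hom$ are over $\KK$, and $A^e=A\otimes A^\op$. Modules are left modules; right $A$-modules are regarded as $A^\op$-modules. The words \emph{Noetherian, finitely generated, flat, projective, injective} and the symbol $\Ext$ always refer to the underlying graded objects.

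A \emph{complex of dg modules} is a complex whose maps are closed morphisms of degree zero. Its differential and cohomology as such a complex are called \emph{outer}, and $\tau_{\le n}$ is its canonical truncation. We write $\Tot$ for its total dg module, always formed with direct sums.

\section{Hochschild complexes and absolute derived categories}

In this section, we interpret sum-total complexes in terms of absolute derived categories.

\subsection{Absolutely acyclic and coacyclic modules}
We recall some definitions from \cite[Section~3]{Po1}. A dg $A$-module is \textbf{absolutely acyclic} if it lies in the thick subcategory of the homotopy category generated by the total modules of short exact sequences. It is \textbf{coacyclic} if it lies in the smallest triangulated subcategory which contains these total modules and is closed under direct sums. The corresponding Verdier quotients are the \textbf{absolute derived category} $\Dabs(A)$ and the \textbf{coderived category}. We put
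\[
[K,L]_A=\bigoplus_{i}\Hom_{\Dabs(A)}(K,L[i]).
\]

Short exact sequences give triangles in $\Dabs(A)$. A dg functor which preserves short exact sequences is called \emph{exact}; it descends to absolute derived categories. Coacyclic modules are acyclic. If $K$ is coacyclic and $I$ is injective, then $\Hom_A(K,I)$ is acyclic, because $\Hom_A(-,I)$ is exact and turns sums into products. The union $K$ of an increasing sequence of coacyclic submodules $K_n$ is coacyclic, by the exact sequence $0\to\bigoplus K_n\to\bigoplus K_n\to K\to0$.

\begin{lemma}\label{lem:tot}
Let $\phi$ be an outer quasi-isomorphism between bounded below complexes of dg modules. Then $\Tot\phi$ has a coacyclic cone. If both complexes are bounded, the cone is absolutely acyclic.
\end{lemma}
\begin{proof}
The total module of a finite exact complex is absolutely acyclic, by induction on the length. A bounded below exact complex is the union of its truncations $\tau_{\le n}$, which are finite and exact. Apply this to the outer cone of $\phi$.
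\end{proof}

\subsection{Morphisms in the absolute derived category}
A \emph{resolution} of a dg $A$-module $K$ is an exact complex $\cdots\to P_1\to P_0\to K\to0$ of dg modules with all $P_i$ projective. The bar resolution is an example. One can also take each $P_i$ to be a direct sum of contractible modules $Ae\oplus A\,de$, since $e$ may be sent to any homogeneous element. If $A$ is Noetherian and $K$ is finitely generated, finite sums suffice. Put
\[
K_n=\Tot\big(P_n/\im P_{n+1}\to P_{n-1}\to\cdots\to P_0\big).
\]
The augmentation $p_n:K_n\to K$ is invertible in $\Dabs(A)$ by Lemma~\ref{lem:tot}, and we have $\Hom_A(K_n,L)=\Tot\tau_{\le n}\Hom_A(P_\bullet,L)$.

The cohomology of $\Tot\Hom_A(P_\bullet,L)$ is the Ext of the second kind of \cite{Po1,PP}. It has the following description, with no assumption on homological dimension.

\begin{proposition}\label{prop:hom}
The assignment $f\mapsto fp_n^{-1}$ is an isomorphism
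\[
H\big(\Tot\Hom_A(P_\bullet,L)\big)=\varinjlim_n H\big(\Hom_A(K_n,L)\big)\longrightarrow[K,L]_A,
\]
natural in $L$. If $A$ is Noetherian and $K$ is finitely generated, then $[K,-]_A$ commutes with filtered colimits of dg modules and vanishes on coacyclic modules.
\end{proposition}
\begin{proof}
Denote the left side by $\Theta(L)$. It is the cohomology of an exact dg functor of $L$. Hence $\Theta(s)$ is bijective whenever $s:L\to L'$ has an absolutely acyclic cone. An element of $[K,L]_A$ has the form $s^{-1}g$, with such an $s$ and a closed map $g:K\to L'$. Since $\Theta(s)$ is surjective, $gp_n$ is homotopic to $sf$ for some $n$ and some closed $f:K_n\to L$. Then $s^{-1}g=fp_n^{-1}$. If $fp_n^{-1}=0$, then $sf$ is null-homotopic for some such $s$, so $f$ vanishes in $\Theta(L)$. For the last assertion, choose the $P_i$ finitely generated.
\end{proof}

The bar resolutions of a left $A$-module, a right $B$-module and an $A$-$B$-bimodule $K$ give the complexes
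\begin{gather*}
\EE_A(K,L)=\Tot\Hom(A^{\otimes\bullet}\otimes K,L),\qquad
\EE_{B^\op}(K,L)=\Tot\Hom(K\otimes B^{\otimes\bullet},L),\\
\EE_{A,B}(K,L)=\Tot\Hom(A^{\otimes\bullet}\otimes K\otimes B^{\otimes\bullet},L).
\end{gather*}
They compute $[K,L]$ over $A$, $B^\op$ and $A\otimes B^\op$, respectively. Likewise, the sum Hochschild complex $\Cs(A,M)=\Tot\Hom(A^{\otimes\bullet},M)$ of a dg bimodule $M$ has cohomology
\begin{equation}\label{eq:HH}
\HHs(A,M)=[A,M]_{A^e}.
\end{equation}
If a dg $A$-$B$-bimodule $L$ is injective over $A$, then $\Hom(A^{\otimes\bullet}\otimes K\otimes B^{\otimes q},L)$ has outer cohomology only in degree zero, for each $q$. By Lemma~\ref{lem:tot}, the inclusion
\begin{equation}\label{eq:inj}
\Cs(B,\Hom_A(K,L))\hookrightarrow\EE_{A,B}(K,L)
\end{equation}
is then a quasi-isomorphism.

The elements of $\EE_{A^\op}(K,L)$ are the $A_\infty$-maps of right modules with finitely many components. With the usual composition
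\[
(f\circ g)(k,a_1,\dots,a_{p+q})=\pm f\big(g(k,a_1,\dots,a_q),a_{q+1},\dots,a_{p+q}\big),
\]
they form a dg category, which contains the $A$-linear maps as a dg subcategory. By Proposition~\ref{prop:hom} and the Yoneda lemma, this inclusion identifies its homotopy category with $\Dabs(A^\op)$.

\begin{definition}
For Noetherian $A$, we denote by $\coh(A)$ the dg category of finitely generated right dg $A$-modules, with morphism complexes $\EE_{A^\op}(K,L)$.
\end{definition}

By the last assertion of Proposition~\ref{prop:hom}, $H^0\coh(A)$ is also a full subcategory of the coderived category. Up to direct summands, it is the subcategory of compact objects \cite[Section~3.11]{Po1}.

\subsection{Semi-free dg algebras}\label{sec:semifree}
A dg algebra $F$ is \textbf{semi-free} if it is a tensor algebra $T(V)$, where $V$ is the union of graded subspaces $0=V_0\subset V_1\subset\cdots$ with $dV_{i+1}\subset T(V_i)$. Every dg algebra receives a quasi-isomorphism from a semi-free one. The bimodule $\Omega=\ker(F\otimes F\to F)$ is freely generated by $V$, via $v\mapsto v\otimes1-1\otimes v$. The filtration of $V$ shows that
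\[
\mathbf P_F=\Cone(\Omega\to F\otimes F)
\]
is a semi-free dg bimodule, quasi-isomorphic to $F$. The next lemma is known; see \cite[Section~4]{PP}.

\begin{lemma}\label{lem:semifree}
If $F$ is semi-free, then $\Cs(F,M)\to\Cp(F,M)$ is a quasi-isomorphism for every dg bimodule $M$. Both complexes are acyclic if $M$ is acyclic.
\end{lemma}
\begin{proof}
The bimodule $\mathbf P_F$ is the truncation $K_1$ of the bar resolution $P_\bullet$ of $F$. As $\Ext^p_{F^e}(F,M)=0$ for $p\ge2$, the inclusion $\Hom_{F^e}(\mathbf P_F,M)\subset\Cs(F,M)$ is a quasi-isomorphism by Lemma~\ref{lem:tot}. The inclusion of the same complex in $\Cp(F,M)$ is induced by $\Tot P_\bullet\to\mathbf P_F$. This is a quasi-isomorphism of semi-free bimodules, hence a homotopy equivalence.
\end{proof}

\section{A criterion for differential graded bimodules}

Let $X$ be a dg $A$-$B$-bimodule. We use the sum Hochschild complex of \cite[Section~2]{LS},
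\[
\Cs(X)=\Cs(A)\oplus\EE_{A,B}(X,X)[-1]\oplus\Cs(B),
\]
which is a subcomplex of the sum Hochschild complex of the triangular algebra $A\oplus X\oplus B$. Its differential consists of the differentials of the three summands, the chain map
\[
\lambda_A^X:\Cs(A)\to\EE_{A,B}(X,X),\qquad
\lambda_A^X(f)(a_1,\dots,a_p;x)=f(a_1,\dots,a_p)\,x,
\]
and the analogous map for $B$, up to the signs due to the shifts. In particular,
\begin{equation}\label{eq:ker}
\ker\pi_B\cong\Cone(\lambda_A^X)[-1].
\end{equation}

Put $\EE^{\le n}_{B^\op}(X,X)=\Tot\tau_{\le n}\Hom(X\otimes B^{\otimes\bullet},X)$. These dg $A$-bimodules increase from $\EE^{\le0}_{B^\op}(X,X)=\Hom_{B^\op}(X,X)$, and their union is $\EE_{B^\op}(X,X)$. Let $\rho_A^n:A\to\EE^{\le n}_{B^\op}(X,X)$ be $\rho_A$ followed by the inclusion.

\begin{theorem}\label{thm:crit}
The projections $\pi_A$ and $\pi_B$ are morphisms of $B_\infty$-algebras, and
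\[
H(\ker\pi_B)[1]\cong\varinjlim_n\,[A,\Cone(\rho_A^n)]_{A^e}.
\]
\end{theorem}
\begin{proof}
The $B_\infty$-structure on Hochschild cochains is given by the differential, the cup product and the braces \cite{GJ}. Braces are finite signed sums of iterated partial compositions $\circ_i$. The space $\Cs(X)$ is closed under the differential, the cup product and the $\circ_i$, and the projections preserve them \cite[Section~2]{LS}. This proves the first assertion.

An element of $\EE_{A,B}(X,X)$ has finitely many components, so
\[
\EE_{A,B}(X,X)=\bigcup_n\Cs\big(A,\EE^{\le n}_{B^\op}(X,X)\big).
\]
The map $\lambda_A^X$ is induced by the $\rho_A^n$. Hence $\Cone(\lambda_A^X)=\bigcup_n\Cs(A,\Cone(\rho_A^n))$, and we conclude by \eqref{eq:HH} and \eqref{eq:ker}.
\end{proof}

\begin{corollary}\label{cor:crit}
The maps $\pi_B$ and $\lambda_A^X$ are quasi-isomorphisms in each of the following cases.
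\begin{itemize}
\item[(i)] $A^e$ is Noetherian, and $A\to\EE_{B^\op}(X,X)$ has a coacyclic cone over $A^e$.
\item[(ii)] $\Ext^q_{B^\op}(X,X)=0$ for $q>0$, and one of the following holds:
\begin{itemize}
\item[(a)] $\rho_A$ is a weakly cone-nilpotent quasi-isomorphism;
\item[(b)] $\Cone(\rho_A)$ is absolutely acyclic over $A^e$;
\item[(c)] $\rho_A$ is a quasi-isomorphism and $A$ is semi-free.
\end{itemize}
\end{itemize}
The symmetric statements hold for $\pi_A$.
\end{corollary}
\begin{proof}
Case (i) follows from the last assertion of Proposition~\ref{prop:hom}. In case (ii), the maps $\Cone(\rho_A)\to\Cone(\rho_A^n)$ are invertible in $\Dabs(A^e)$ by Lemma~\ref{lem:tot}, so the colimit is $\HHs(A,\Cone(\rho_A))$. It vanishes in case (a) because weakly cone-nilpotent quasi-isomorphisms induce isomorphisms on $\HHs(A,-)$ \cite[Section~3.2]{LS}. It vanishes in case (b) by \eqref{eq:HH}, and in case (c) by Lemma~\ref{lem:semifree}.
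\end{proof}

Keller admissible triples are those which satisfy (ii)(a) on both sides. Thus Theorem~\ref{A} is proved.

\section{Differential graded algebras of finite type}

By the Artin--Tate argument, a dg algebra is of finite type if and only if it is a finite module over a subalgebra generated by finitely many homogeneous elements of its graded centre. Such algebras are left and right Noetherian, and their class is closed under opposites and tensor products.

\begin{definition}
A \textbf{generator} for $A$ is a finitely generated dg $A$-module $M$ such that the thick subcategory of $\Dabs(A)$ generated by $M$ contains all finitely generated dg $A$-modules.
\end{definition}

In this section, we prove the following.

\begin{theorem}\label{thm:gen}
Every dg algebra of finite type has a generator. If $M$ and $N$ are generators for dg algebras $A$ and $B$ of finite type, then $M\otimes N$ is a generator for $A\otimes B$.
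\end{theorem}

\subsection{Generation of graded modules}
There are no differentials in this subsection. Call a graded algebra $S$ \emph{centrally finite} if it is a finite module over a finitely generated central graded subalgebra $R$ concentrated in even degrees.

\begin{lemma}\label{lem:generic}
If $S$ is centrally finite and prime as a ring, there is a nonzero homogeneous $f\in R$ such that $R_f$ is smooth over $\KK$, and $S_f$ is projective and separable over $R_f$.
\end{lemma}
\begin{proof}
Nonzero central elements of a prime ring are not zero divisors, so $R$ is a domain. Let $Q$ be its field of fractions. The algebra $S\otimes_RQ$ is finite-dimensional and prime, hence simple, hence separable in characteristic zero. By generic smoothness, generic freeness, and clearing denominators in a separability element, the three properties hold for some nonzero $f$. They are local on $\operatorname{Spec}R$, so the elements $f$ for which they hold form an ideal. This ideal is stable under the automorphism $s\mapsto2^{|s|}s$ of $S$, and is therefore graded.
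\end{proof}

Call a nonempty class of finitely generated graded modules \emph{thick} if it is closed under shifts and direct summands, and contains all terms of a short exact sequence whenever it contains two of them.

\begin{proposition}\label{prop:graded}
One can attach to each centrally finite graded algebra $S$ a finitely generated graded module $G_S$ with the following property. For any two such algebras $S$ and $T$, a thick class of $S\otimes T$-modules containing $G_S\otimes G_T$ contains all finitely generated graded modules.
\end{proposition}
\begin{proof}
We define $G_S$ by Noetherian induction on the graded quotients of $S$, starting with $G_0=0$. If $S$ is prime, choose $f$ as in Lemma~\ref{lem:generic} and put $G_S=S\oplus G_{S/fS}$. If $S\neq0$ is not prime, it has nonzero ideals $I,J$ with $IJ=0$. Replacing them by their ideals of top-degree components, we may assume that they are graded. Put $G_S=G_{S/I}\oplus G_{S/J}$.

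Let $\mathcal T$ be a thick class containing $G_S\otimes G_T$, and let $L$ be a finitely generated graded module over $W=S\otimes T\ne0$. We prove that $L\in\mathcal T$ by Noetherian induction on the pair $(S,T)$. If $S$ is not prime, then $JL$ and $L/JL$ are modules over $S/I\otimes T$ and $S/J\otimes T$. They lie in $\mathcal T$ by induction, so $L\in\mathcal T$. The same argument applies if $T$ is not prime.

Suppose that both are prime, with chosen elements $f\in R\subset S$ and $g\in R'\subset T$. The element $h=f\otimes g$ is central and is not a zero divisor in $W$. A finitely generated graded module killed by a power of $h$ has a finite filtration whose quotients are killed by $f$ or by $g$. Such modules lie in $\mathcal T$ by induction. Also $W\in\mathcal T$, since it is a summand of $G_S\otimes G_T$.

The algebra $W_h=S_f\otimes T_g$ is projective and separable over the smooth algebra $R_f\otimes R'_g$. Indeed, the degree zero component of a separability element is a separability element, and the signed tensor product of two such elements is one for $W_h$. Since $W\in\mathcal T$, we may replace $L$ by a high syzygy. Then $h$ is injective on $L$, and $L_h$ is projective over $R_f\otimes R'_g$. By separability, $L_h$ is projective over $W_h$.

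We finish with a standard syzygy argument (compare \cite{IT}). Choose a surjection $\pi:P\to L$ from a finitely generated graded free module. Clearing denominators in a homogeneous section of $\pi_h$, we get a homogeneous $W$-linear map $\iota:L\to P$ with $\pi\iota=h^m$ for some $m$. The sequence
\[
0\to\ker\pi\oplus L[-m|h|]\xrightarrow{(\mathrm{incl},\,\iota)}P\to L/h^mL\to0
\]
is exact, and its last two terms lie in $\mathcal T$. Hence $L\in\mathcal T$.
\end{proof}

\subsection{The Euler derivation}
For a dg algebra $A$, let $A[\delta]=A\oplus\delta A$ be the graded algebra with
\[
|\delta|=1,\qquad\delta^2=0,\qquad\delta a-(-1)^{|a|}a\delta=d_Aa .
\]
Graded $A[\delta]$-modules are the same as dg $A$-modules. A graded module $L$ over $A[\delta]\otimes B[\delta]$ carries two anticommuting operators $\delta_1$ and $\delta_2$. We denote by $L^\circ$ the dg $A\otimes B$-module $(L,\delta_1+\delta_2)$. The functor $L\mapsto L^\circ$ is exact, commutes with shifts, and sends $M\otimes N$ to the tensor product of the dg modules $M$ and $N$.

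The differential of a dg $A\otimes B$-module need not split as $\delta_1+\delta_2$. The next lemma overcomes this, and it is here that the $\ZZ$-grading is essential.

\begin{lemma}\label{lem:euler}
Every finitely generated dg $A\otimes B$-module $K$ is a direct summand, in $\Dabs(A\otimes B)$, of $L^\circ[1]$ for a finitely generated graded $A[\delta]\otimes B[\delta]$-module $L$.
\end{lemma}
\begin{proof}
Write $C=A\otimes B$ and $d_C=d_1+d_2$, where $d_1=d_A\otimes1$. Since $d_C$ anticommutes with $d_1$, it extends to a differential on $A[\delta]\otimes B$ which kills $\delta$. Consider the induced dg module $L=(A[\delta]\otimes B)\otimes_CK=K\oplus\delta K$. Explicitly,
\[
c\cdot\delta k=(-1)^{|c|}\big(\delta(ck)-(d_1c)k\big),\qquad d_L(k+\delta k')=dk-\delta\,dk'.
\]
Let $\delta_1$ be multiplication by $\delta$, and put $\delta_2=d_L-\delta_1$. The operators $\delta_1$ and $d_L$ square to zero and anticommute, so the same holds for $\delta_1$ and $\delta_2$. Moreover, $[\delta_i,c]=d_ic$. Thus $L$ is a finitely generated graded $A[\delta]\otimes B[\delta]$-module with $L^\circ=(L,d_L)$, and $K$ is a dg submodule of $L^\circ$.

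Let $\eu$ be the derivation $a\otimes b\mapsto|a|\,a\otimes b$ of $C$. It satisfies $\eu\circ\, d_C-d_C\circ\eu=d_1$. Define $\sigma_0\in\Hom^1(K,L)$ and $\sigma_1\in\Hom^0(C\otimes K,L)$ by
\[
\sigma_0(k)=\delta k,\qquad\sigma_1(c,k)=\eu(c)\,k .
\]
Write the differential of $\EE_C(K,L^\circ)$ in outer degree $p$ as $d_{\mathcal H}+(-1)^p\partial$, where $d_{\mathcal H}$ is the outer differential and $\partial$ the internal one. We have
\begin{align*}
\partial\sigma_0(k)&=d_L(\delta k)+\delta\,dk=0,\\
d_{\mathcal H}\sigma_0(c,k)&=(-1)^{|c|}c\cdot\delta k-\delta(ck)=-(d_1c)k,\\
\partial\sigma_1(c,k)&=\big(d_C\eu(c)-\eu(d_Cc)\big)k=-(d_1c)k,\\
d_{\mathcal H}\sigma_1(c,c',k)&=\big(c\eu(c')-\eu(cc')+\eu(c)c'\big)k=0 .
\end{align*}
Hence $\sigma_0+\sigma_1$ is a cocycle of degree one. By Proposition~\ref{prop:hom}, it defines a morphism $K\to L^\circ[1]$ in $\Dabs(C)$. As $\sigma_1$ takes values in $K$, the composite with $L^\circ[1]\to(L^\circ/K)[1]$ is the isomorphism $k\mapsto\delta k$.
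\end{proof}

\subsection{Proof of Theorem~\ref{thm:gen}}
Odd elements of the graded centre square to zero. Hence $A$ is a finite module over the subalgebra generated by some homogeneous central elements $z_1,\dots,z_m$ of even degree. The elements $dz_i$ are odd cycles in the graded centre. They generate a dg ideal $I$ with $I^{m+1}=0$. In $\bar A=A/I$ the $z_i$ are cycles, so they commute with $\delta$, and $S=\bar A[\delta]$ is centrally finite. Define $\bar B$ and $T=\bar B[\delta]$ in the same way. We regard $G_S$ and $G_T$ as dg modules over $A$ and $B$.

Let $\mathcal D\subset\Dabs(A\otimes B)$ be the thick subcategory generated by $G_S\otimes G_T$. The finitely generated graded $S\otimes T$-modules $L$ with $L^\circ\in\mathcal D$ form a thick class. By Proposition~\ref{prop:graded}, all finitely generated $L$ belong to it. By Lemma~\ref{lem:euler}, $\mathcal D$ contains all finitely generated dg $\bar A\otimes\bar B$-modules. The kernel of $A\otimes B\to\bar A\otimes\bar B$ is a nilpotent dg ideal, so every finitely generated dg $A\otimes B$-module is a finite extension of these. Thus $G_S\otimes G_T$ is a generator for $A\otimes B$.

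For $B=\KK$, the module $G_T$ is a finite-dimensional complex, and it follows that $G_S$ is a generator for $A$. Finally, let $M$ and $N$ be any generators. Then $G_S$ and $G_T$ lie in the thick subcategories generated by $M$ and $N$. Since $\otimes$ is exact in each variable, $G_S\otimes G_T$ lies in the one generated by $M\otimes N$. \qed

\section{Keller's theorem and Morita invariance}

In this section, $A$ is a dg algebra of finite type. We fix a generator $M$ for $A$ and a generator $G$ for $A^\op$. By Theorem~\ref{thm:gen}, $M\otimes G$ is a generator for $A^e$.

\subsection{Proof of Theorem~\ref{B}(i)}
The dg functor $\Phi=-\otimes_AX$ is exact, both on right $A$-modules and on $A$-bimodules. For a dg $A$-bimodule $K$, it gives a map
\[
\theta_K:[K,A]_{A^e}\to[\Phi K,X]_{A\otimes B^\op}.
\]
The map $\lambda_A^X$ is obtained by applying $\Phi$ to maps out of the bar resolution of $A$, and then composing with the natural map from the two-sided bar resolution of $X$ to $A\otimes A^{\otimes\bullet}\otimes X$. The latter map lies over the identity of $X$. Therefore Proposition~\ref{prop:hom} identifies $H(\lambda_A^X)$ with $\theta_A$. By \eqref{eq:ker}, we must show that $\theta_A$ is bijective. The bimodules $K$ for which $\theta_K$ is bijective form a thick subcategory of $\Dabs(A^e)$, so it suffices to treat $K=M\otimes G$.

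Choose a resolution $P_\bullet$ of $M$ by finitely generated modules, with truncations $p_n:M_n\to M$. Let $C$ be a dg algebra, $N$ a right dg $C$-module with a resolution $Q_\bullet$, and $L$ a dg $A$-$C$-bimodule. Then $P_\bullet\otimes Q_\bullet$ is a resolution of $M\otimes N$, and
\[
\Tot\Hom_{A\otimes C^\op}(P_\bullet\otimes Q_\bullet,L)=\bigcup_n\Tot\Hom_{C^\op}\big(Q_\bullet,\Hom_A(M_n,L)\big).
\]
By Proposition~\ref{prop:hom}, we obtain an isomorphism
\begin{equation}\label{eq:adj}
\varinjlim_n\,[N,\Hom_A(M_n,L)]_{C^\op}\xrightarrow{\ \cong\ }[M\otimes N,L]_{A\otimes C^\op},\qquad g\mapsto\ev\circ\,(p_n^{-1}\otimes g).
\end{equation}

The right module $M_n^\vee=\Hom_A(M_n,A)$ is finitely generated. Since $M_n$ is finitely presented and $X$ is flat, the natural map $\Phi M_n^\vee\to\Hom_A(M_n,X)$ is an isomorphism. It is compatible with the evaluation maps. Applying \eqref{eq:adj} to $(C,N,L)=(A,G,A)$ and to $(B,\Phi G,X)$, we see that $\theta_{M\otimes G}$ is the colimit of the maps
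\[
\Phi:[G,M_n^\vee]_{A^\op}\to[\Phi G,\Phi M_n^\vee]_{B^\op}.
\]
These are bijective by hypothesis. \qed

\begin{remark}
As $G$ is a generator, the hypothesis of Theorem~\ref{B}(i) is equivalent to the bijectivity of the single map $[G,G]_{A^\op}\to[G\otimes_AX,G\otimes_AX]_{B^\op}$.
\end{remark}

\begin{example}
One cannot replace $G$ by $A$ in this test. Let $A=\KK[x]/(x^2)$ with $|x|=1$, let $B=\KK[[y]]$ in degree zero, and let $X=A\otimes B$ with differential given by multiplication by $xy$. Then $X$ is a shifted Koszul resolution of $\KK$ over $B$, and $\rho_A$ is a quasi-isomorphism. However, $H^0(\lambda_A^X)$ maps the space $\HHs^0(A)\cong\KK[y]$ of countable dimension to $\KK[[y]]$. So $\pi_B$ is not a quasi-isomorphism.
\end{example}

\subsection{A dualizing bimodule}
Call a dg module \emph{coherent} if it lies in the thick subcategory of the absolute derived category generated by the finitely generated modules.

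\begin{lemma}\label{lem:dual}
There is a coherent dg $A$-bimodule $D$, injective on each side, such that
\begin{itemize}
\item[(i)] the left module $G^*=\Hom_{A^\op}(G,D)$ is coherent;
\item[(ii)] the evaluation map $G\to\Hom_A(G^*,D)$ is invertible in $\Dabs(A^\op)$;
\item[(iii)] the action map $A\to\Hom_{A^\op}(D,D)$ is invertible in $\Dabs(A^e)$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $Z$ be the free graded-commutative dg algebra on symbols $z_i,dz_i$, mapping to the elements of $A$ used in the proof of Theorem~\ref{thm:gen}. Then $A$ is a finite $Z$-module. As a graded algebra, $Z$ is the tensor product of a polynomial algebra $Z_0$ and a finite-dimensional exterior algebra. It is thus isomorphic to a shift of $\Hom_{Z_0}(Z,Z_0)$, and has finite injective dimension over itself. Every dg $Z$-module $L$ embeds in the injective dg module $\Hom(Z,L)$. Hence there is a finite exact complex $0\to Z\to J^0\to\cdots\to J^r\to0$ of dg $Z$-modules with all $J^i$ injective.

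Let $N$ be a finitely generated graded $Z$-module. The outer cohomology $\Ext_Z(N,Z)$ of $\Hom_Z(N,J^\bullet)$ is finitely generated. Moreover,
\begin{equation}\label{eq:bidual}
N\to\Hom_Z\big(\Hom_Z(N,J^\bullet),J^\bullet\big)
\end{equation}
is an outer quasi-isomorphism. This is clear for free $N$. The general case follows by dimension shifting, since the cone is exact in $N$ and lies in a fixed finite range of outer degrees.

Put $D^\bullet=\Hom_Z(A,J^\bullet)$ and $D=\Tot D^\bullet$. Both $\Hom_A(-,D^i)$ and $\Hom_{A^\op}(-,D^i)$ are isomorphic to $\Hom_Z(-,J^i)$, so $D$ is injective on each side. The modules $D$ and $G^*$ are total modules of finite complexes with finitely generated outer cohomology. By truncation and Lemma~\ref{lem:tot}, they are coherent. The maps in (ii) and (iii) are the totalizations of \eqref{eq:bidual} for $N=G$ and $N=A$. These are morphisms of finite complexes of dg right modules and of dg bimodules, respectively, so Lemma~\ref{lem:tot} applies again.
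\end{proof}

\subsection{The triple associated with a generator}
Let $E=\EE_{A^\op}(G,G)$, and choose a quasi-isomorphism $\varepsilon:F\to E$ with $F$ semi-free. For a dg $A$-bimodule $K$, the complex
\[
Y_K=\EE_{A^\op}(G,K)
\]
is a dg $A$-$F$-bimodule, where $F$ acts by composition. The dg functor $K\mapsto Y_K$ is exact. We put $Y=Y_D$ and study the triple $(A,Y,F)$.

As a graded left $A$-module, $Y$ is a direct sum of products of shifts of $D$. It is injective, since $A$ is Noetherian. For a left dg $A$-module $N$, there is a natural inclusion
\[
\kappa_N:\EE_{A^\op}\big(G,\Hom_A(N,D)\big)\to\Hom_A(N,Y).
\]
It is bijective if $N$ is finitely generated. Both sides are exact in $N$, so $\kappa_N$ is a quasi-isomorphism if $N$ is coherent.

\begin{lemma}\label{lem:piA}
The projection $\pi_A:\Cs(Y)\to\Cs(A)$ is a quasi-isomorphism.
\end{lemma}
\begin{proof}
Since $D$ is injective as a right module, the inclusion $G^*\subset Y$ has a coacyclic cone over $A$, by Lemma~\ref{lem:tot}. Hence the restriction $\Hom_A(Y,Y)\to\Hom_A(G^*,Y)$ is a quasi-isomorphism. Its composite with $\rho_F$ is
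\[
F\xrightarrow{\ \varepsilon\ }\EE_{A^\op}(G,G)\longrightarrow\EE_{A^\op}\big(G,\Hom_A(G^*,D)\big)\xrightarrow{\ \kappa_{G^*}\ }\Hom_A(G^*,Y).
\]
The last two maps are quasi-isomorphisms by Lemma~\ref{lem:dual}(ii) and (i). Thus $\rho_F$ is a quasi-isomorphism, and the symmetric form of Corollary~\ref{cor:crit}(ii)(c) applies.
\end{proof}

\begin{lemma}\label{lem:piF}
The projection $\pi_F:\Cs(Y)\to\Cs(F)$ is a quasi-isomorphism.
\end{lemma}
\begin{proof}
For a dg $A$-bimodule $K$, composition is a morphism of dg $A$-bimodules $\EE_{A^\op}(K,D)\to\Hom_{F^\op}(Y_K,Y)$. It induces a natural chain map
\[
\gamma_K:\EE_{A,A}(K,D)\subset\Cs\big(A,\EE_{A^\op}(K,D)\big)\to\Cs\big(A,\Hom_{F^\op}(Y_K,Y)\big)\subset\EE_{A,F}(Y_K,Y).
\]
The left action of $A$ on $Y$ is composition with its left action on $D$, so $\lambda_A^Y=\gamma_D\circ\lambda_A^D$. The map $\lambda_A^D$ is a quasi-isomorphism by Lemma~\ref{lem:dual}(iii) and Corollary~\ref{cor:crit}(ii)(b). By \eqref{eq:ker}, it remains to show that $\gamma_D$ is one. The source and target of $\gamma_K$ are exact dg functors of $K$, and $D$ is coherent. By Theorem~\ref{thm:gen}, it suffices to treat $K=M\otimes G$.

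Consider the morphism of dg $A$-$F$-bimodules
\[
j:M\otimes F\xrightarrow{1\otimes\varepsilon}M\otimes\EE_{A^\op}(G,G)\longrightarrow\EE_{A^\op}(G,M\otimes G)=Y_K.
\]
The first arrow is a homotopy equivalence of left $A$-modules. The second is the totalization of an outer quasi-isomorphism, because $\Ext_{A^\op}(G,-)$ commutes with direct sums. Thus $\Cone(j)$ is coacyclic over $A$, and $\Hom_A(\Cone(j),Y)$ is acyclic. By \eqref{eq:inj} and Lemma~\ref{lem:semifree}, the map
\[
j^*:\EE_{A,F}(Y_K,Y)\to\EE_{A,F}(M\otimes F,Y)
\]
is a quasi-isomorphism.

Next, let $e:\EE_{A,F}(M\otimes F,Y)\to\EE_A(M,Y)$ keep the components with no bar arguments from $F$ and restrict them to $M\otimes1$. Each $A^{\otimes p}\otimes M\otimes F$ is a free right $F$-module. Hence $\Hom(A^{\otimes p}\otimes M\otimes F\otimes F^{\otimes\bullet},Y)$ has outer cohomology only in degree zero, and $e$ identifies it with $\Hom(A^{\otimes p}\otimes M,Y)$. By Lemma~\ref{lem:tot}, $e$ is a quasi-isomorphism.

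The element $j(m\otimes1)$ is the $A$-linear map $g\mapsto m\otimes g$. Therefore $e\circ j^*\circ\gamma_K$ is the natural inclusion $\EE_{A,A}(M\otimes G,D)\to\EE_A(M,Y)$. It restricts to the isomorphism $\kappa_M$ between the subcomplexes $\EE_{A^\op}(G,\Hom_A(M,D))$ and $\Hom_A(M,Y)$. The inclusions of these subcomplexes are quasi-isomorphisms, by \eqref{eq:inj} and Lemma~\ref{lem:tot}, since $D$ and $Y$ are injective left modules. Thus $e\circ j^*\circ\gamma_K$ is a quasi-isomorphism, and so is $\gamma_K$.
\end{proof}

\subsection{Proof of Theorem~\ref{B}(ii)}
By Lemmas~\ref{lem:piA}, \ref{lem:piF} and~\ref{lem:semifree}, the morphisms of $B_\infty$-algebras
\[
\Cs(A)\xleftarrow{\ \pi_A\ }\Cs(Y)\xrightarrow{\ \pi_F\ }\Cs(F)\hookrightarrow\Cp(F)
\]
are quasi-isomorphisms. The functor $N\mapsto\EE_{A^\op}(-,N)$ from $\Dabs(A^\op)$ to the derived category of $\coh(A)$ is triangulated. So every representable module lies in the thick subcategory generated by the one represented by $G$. It follows that the dg functor $F\to\coh(A)$ defined by $G$ and $\varepsilon$ is a Morita equivalence. By Keller's theorem \cite[Theorem~4.6]{Ke1}, Morita equivalent small dg categories have isomorphic product Hochschild complexes in the homotopy category of $B_\infty$-algebras. This proves both assertions. \qed

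\section{Failure of Morita invariance in general}

In this section, we prove Theorem~\ref{C}. We first reduce it to a question about ordinary algebras.

\begin{proposition}\label{prop:counter}
Let $R$ be an ungraded algebra of finite left and right global dimension whose centre is a field. Suppose that some $\omega\in\mathrm{HH}^2(R)$ is not nilpotent. Let $A=R[\beta^{\pm1}]$, with $\beta$ central of degree $2$ and $d_A=0$. Let $B\to A$ be a quasi-isomorphism with $B$ semi-free, and let $X=A\otimes_B\mathbf P_B$. Then $X$ is projective on each side, and assertions \textup{(i)--(iii)} of Theorem~\ref{C} hold.
\end{proposition}
\begin{proof}
We claim that every acyclic dg module $N$ over $A$ or $B$ is absolutely acyclic (compare \cite[Section~9.4]{Po1}). We treat left modules; right modules are symmetric.

A graded $A$-module amounts to a pair of $R$-modules, so $A$ has finite graded global dimension. Resolve $N$ by contractible projective modules. A high syzygy $N'$ is acyclic and projective, and is isomorphic in $\Dabs(A)$ to a shift of $N$. The exact sequence $0\to\ker d\to N'\to(\ker d)[1]\to0$ shows that $\ker d$ is an arbitrarily high syzygy. It is therefore projective, the sequence splits, and $N'$ is contractible.

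Over $B$, the exact sequence $0\to\Omega\otimes_BN\to B\otimes N\to N\to0$ shows that $N\cong\mathbf P_B\otimes_BN$ in $\Dabs(B)$. The latter module is semi-free and acyclic, hence contractible. This proves the claim.

Thus the derived, coderived and absolute derived categories coincide, for $A$ and for $B$. The bimodule $X$ is semi-free on each side and quasi-isomorphic to $A$. Its two tensor functors are restriction and derived induction along the quasi-isomorphism $B\to A$, so they are equivalences. This gives (ii). Their full faithfulness on the free modules of rank one gives (i).

Let $H_p$ be the outer cohomology of the Hochschild complex of $A$ at $\Hom^{-p}(A^{\otimes p},A)$. Using $d_A=0$, Lemma~\ref{lem:semifree}, and the invariance of $\HHp$ under quasi-isomorphisms, we get isomorphisms of commutative rings
\[
\HHs^0(A)=\bigoplus_{p\ge0}H_p,\qquad\HHs^0(B)\cong\HHp^0(A)=\prod_{p\ge0}H_p.
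\]
The ring $H_0$ is the centre of $R$, which is a field. Hence the second ring is local. Extend $\omega$ multilinearly over $\KK[\beta^{\pm1}]$, and put $w=\beta^{-1}\omega\in H_2$. Restricting the arguments to $R$ sends $w^n$ to $\beta^{-n}\omega^n\ne0$. The inverse $\sum_nw^n$ of $1-w$ therefore does not lie in the direct sum. So neither $w$ nor $1-w$ is a unit of the first ring, which is not local.

Finally, $\pi_A$ is a quasi-isomorphism by the symmetric form of Corollary~\ref{cor:crit}(ii)(c). Hence $\pi_B$ is not.
\end{proof}

\subsection{A commutative Noetherian example}
Let $R=\KK(x_1,x_2,\dots)$, and consider the cocycle
\[
\omega(a,b)=\sum_{i\ge1}\frac{\partial a}{\partial x_{2i-1}}\,\frac{\partial b}{\partial x_{2i}}.
\]
The sum is finite for each $a,b$. The antisymmetrization of $\omega^{\cup n}$ takes the value $n!$ at $(x_1,\dots,x_{2n})$. On a commutative algebra, antisymmetrization kills Hochschild coboundaries. Hence $\omega$ is not nilpotent in cohomology, and Proposition~\ref{prop:counter} applies. The algebra $A=R[\beta^{\pm1}]$ is commutative and Noetherian.

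\subsection{A finitely generated example}
Let $N$ be the free abelian group on $e_1,e_2,\dots$, and put $e_0=1$. Following Higman, Neumann and Neumann \cite{HNN}, let
\[
\Gamma_0=\big\langle\,N*\langle a,b\rangle,\ t\ \big|\ t\,a^{-i}ba^i\,t^{-1}=e_i\,b^{-i}ab^i,\ i\ge0\,\big\rangle .
\]
This is an HNN extension along free subgroups, and it is generated by $a,b,t$. Put $\Gamma=\Gamma_0*\ZZ$. Free groups have no second cohomology. By the Mayer--Vietoris sequences, $H^2(\Gamma,U)\to H^2(N,U)$ is therefore surjective for all trivial coefficients $U$.

Choose distinct prime numbers $q_{ij}$ for $1\le i<j$. By this surjectivity, there is a twisted group algebra $R=\KK^\sigma\Gamma$, with basis $(u_g)_{g\in\Gamma}$, in which $u_{e_i}u_{e_j}=q_{ij}u_{e_j}u_{e_i}$. It is finitely generated, and so is $R[\beta^{\pm1}]$. Its centre is $\KK$, because all nontrivial conjugacy classes of the free product $\Gamma$ are infinite.

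We check that $R$ has finite global dimension on each side. Suppose that a subgroup $H\subset\Gamma$ acts without inversions on a tree, and that the twisted group algebras of all stabilizers have global dimension at most $m$. Tensor the augmented chain complex of the tree with a $\KK^\sigma H$-module $L$. We get a resolution of $L$ of length one by sums of modules induced from stabilizers. Hence $\KK^\sigma H$ has global dimension at most $m+1$. For free $H$, this gives the bound $1$.

By a theorem of McConnell and Pettit \cite[Corollary~3.10]{MP}, a quantum torus of finite rank with multiplicatively independent parameters $q_{ij}$ is hereditary. This applies to $\KK^\sigma N_n$, where $N_n=\langle e_1,\dots,e_n\rangle$. The group $N$ acts on the tree with vertices $\coprod_nN/N_n$ and edges joining $gN_n$ to $gN_{n+1}$. Using this tree, and then the Bass--Serre trees, we obtain the bounds $2,3,4,5$ for $N$, $N*\langle a,b\rangle$, $\Gamma_0$ and $\Gamma$.

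Finally, choose $c\in H^2(\Gamma,\KK)$ restricting to $\sum_ie_{2i-1}^*\cup e_{2i}^*$ on $N$. Antisymmetrizing on $N$ as before, we see that $c$ is not nilpotent. Send a group cochain $\phi$ to the Hochschild cochain
\[
(u_{g_1},\dots,u_{g_n})\mapsto\phi(g_1,\dots,g_n)\,u_{g_1}\cdots u_{g_n}.
\]
This is a multiplicative chain map, and taking the coefficient of $u_{g_1}\cdots u_{g_n}$ is a chain map left inverse to it. So the image $\omega\in\mathrm{HH}^2(R)$ of $c$ is not nilpotent, and Proposition~\ref{prop:counter} applies. This completes the proof of Theorem~\ref{C}. \qed

\begin{remark}
In both examples, the compact objects of the coderived category of $A$ are the perfect modules, and their Hochschild cohomology is $\HHp(A)\not\cong\HHs(A)$. So part (ii) of Theorem~\ref{B} fails along with part (i); in the second example, $\coh(A)$ is to be read as the category of compact objects. We do not know whether Theorem~\ref{B} extends to all dg algebras whose underlying graded algebra is homologically smooth.
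\end{remark}

\section{Application to Lie algebroids}\label{sec:Lie}

Let $R$ be a finitely generated commutative algebra, possibly singular. Let $L$ be a Lie--Rinehart algebra over $R$ which is finitely generated and projective as an $R$-module. Denote by $U$ its enveloping algebra, and by $B=(\Lambda_RL^\vee,d_{\mathrm{CE}})$ its Chevalley--Eilenberg dg algebra. Let $X=U\otimes_R\Lambda_RL$ be Rinehart's complex \cite{Ri}, with $\Lambda^i_RL$ in degree $-i$. It is the $U$-dual of the Chevalley--Eilenberg complex $B\otimes_RU$ of the left module $U$. Hence it is a dg $U$-$B$-bimodule, with $B$ acting by contraction. For the corresponding Koszul duality of module categories, see \cite{Po2}.

\begin{theorem}
The projections
\[
\Cs(U)\xleftarrow{\ \pi_U\ }\Cs(X)\xrightarrow{\ \pi_B\ }\Cs(\Lambda_RL^\vee,d_{\mathrm{CE}})
\]
are quasi-isomorphisms of $B_\infty$-algebras.
\end{theorem}
\begin{proof}
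Filter $X$ by the dg $B$-submodules $X_{\le n}=\bigoplus_iU_{\le n-i}\otimes_R\Lambda^i_RL$. The elements of $B^j$ lower the filtration by $j$. By Rinehart's Poincar\'e--Birkhoff--Witt theorem \cite{Ri}, $\gr U=S_RL$, and $\gr X$ is the Koszul resolution of $R$ over $S_RL$. Thus $X_{\le0}=R$. For $n>0$, $\gr_nX$ is a bounded exact complex of projective $R$-modules, on which $B^{>0}$ acts by zero. It is therefore contractible over $B$.

We first treat $\pi_B$. As a graded $B$-module, $X$ is the coinduced module $\Hom_{R^\op}(B,U)$. Hence $\Ext^q_{B^\op}(N,X)=\Ext^q_{R^\op}(N,U)$ vanishes for $q>0$ whenever $N$ is projective over $R$. This applies to $X$ and to each $\gr_nX$. So the restriction maps
\[
\Hom_{B^\op}(X_{\le n},X)\to\Hom_{B^\op}(X_{\le n-1},X),\qquad n>0,
\]
are surjective with acyclic kernels. Passing to the limit, $\Hom_{B^\op}(X,X)\to\Hom_{B^\op}(R,X)=U$ is a quasi-isomorphism. It is left inverse to $\rho_U$. Thus $\Cone(\rho_U)$ is a bounded exact complex of $U$-bimodules, and Corollary~\ref{cor:crit}(ii)(b) applies.

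For $\pi_U$, filter $\Hom_U(X,X)$ by the subcomplexes of maps raising the filtration of $X$ by at most $n$. Filter $B$ by the ideals $B^{\ge-n}$. These are exhaustive, bounded below filtrations by dg $B$-bimodules, and $\rho_B$ preserves them. The associated graded map is the contraction map
\[
\Lambda_RL^\vee\to\Hom_{S_RL}(\gr X,\gr X).
\]
Its composite with the quasi-isomorphism to $\Hom_{S_RL}(\gr X,R)\cong\Lambda_RL^\vee$ is bijective. Hence each $\gr_n\Cone(\rho_B)$ is a bounded exact complex of $R$-bimodules, on which $B$ acts through $B\to R$. These are absolutely acyclic, so $\Cone(\rho_B)$ is coacyclic over $B^e$. Since $X$ is projective over $U$, the inclusion $\Hom_U(X,X)\subset\EE_U(X,X)$ also has a coacyclic cone. As $B^e$ is Noetherian, the symmetric form of Corollary~\ref{cor:crit}(i) applies.
\end{proof}

\end{document}
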